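\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\k{\mathbf{k}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Ranks of toric bundles and Cox rings]{The ranks in which projectivized toric vector bundles fail to be Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth projective toric varieties $X$ and the ranks $r$ for which some toric vector bundle of rank $r$ on $X$ has a projectivization that is not a Mori dream space. The criterion depends only on which sets of rays span cones. It is complete in characteristic zero, and in positive characteristic apart from two boundary cases in ranks four and five. In particular, over any algebraically closed field, if $X$ has dimension $d$ and is not a projective space, such bundles exist in every rank $r\geq 3$ with $r>d/2$. For $r\geq\max(3,d)$, the projectivization can be chosen to have a pseudoeffective cone that is not polyhedral.
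\end{abstract}

\maketitle

\section{Introduction}

Hering, Musta\c{t}\u{a}, and Payne raised the question of finite generation for Cox rings of projectivized toric vector bundles \cite{HMP}. Finite generation holds in rank two \cite{Gon,HS}, and for several other classes of bundles \cite{Nod,KM,GM}. The first counterexamples are due to Gonz\'alez, Hering, Payne, and S\"u\ss. They found one of rank $r$ on each smooth projective toric variety of dimension $d$ with $n$ rays, provided that the ground field is uncountable, $n>r\geq d$, and $\frac1r+\frac1{n-r}\leq\frac12$ \cite[Theorem~1.1]{GHPS}. Kaveh and Manon later exhibited one of rank three on $\P^2$ \cite{KM}. We ask for the exact set of ranks in which counterexamples exist on a given toric variety.

Fix an algebraically closed field $\k$ of characteristic $p\geq0$. Let $X$ be a smooth projective toric variety of dimension $d$ over $\k$, whose fan $\Sigma$ has $n$ rays. A \emph{nonface} is a set of rays that does not span a cone of $\Sigma$. Given $r$, let $s=s(\Sigma,r)$ be the largest size of a set of rays in which every subset with $r+1$ elements is a nonface. We write $\P(\F)$ for the bundle of rank one quotients of $\F$. Its Cox ring is finitely generated when $d=1$ or $r\leq2$, so we exclude these cases.

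\begin{thm}\label{thm:main}
Let $d\geq2$ and $r\geq3$, and consider the following conditions.
\begin{enumerate}
\item[(a)] The fan $\Sigma$ has a nonface with at most $r$ elements.
\item[(b)] We have $s>r$ and $\frac1r+\frac1{s-r}\leq\frac12$.
\end{enumerate}
If one of them holds, then $X$ carries a toric vector bundle $\F$ of rank $r$ for which the Cox ring of $\P(\F)$ is not finitely generated. If both fail, then $\P(\F)$ is a Mori dream space for every toric vector bundle $\F$ of rank $r$ on $X$, except possibly when $p>0$ and $(r,s)$ is $(4,7)$ or $(5,8)$.
\end{thm}

\noindent We do not know whether the two exceptions are needed. They concern at most finitely many primes, by Remark~\ref{rem:primes}, and they do not arise in the following range.

\begin{cor}\label{cor:half}
Let $d\geq2$, $r\geq3$, and $r>d/2$. Then every projectivized toric vector bundle of rank $r$ on $X$ is a Mori dream space if and only if $X\cong\P^d$ and $r\leq d$.
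\end{cor}

\noindent Thus the hypotheses of \cite[Theorem~1.1]{GHPS} on the field and on the number of rays can be dropped, with rank $d$ on $\P^d$ as the only exception when $d\geq 2$ and $r\geq3$. Away from projective space, the bound on the rank can also be halved. It cannot be lowered further: Theorem~\ref{thm:main} shows that there is no counterexample of rank $r$ on $\P^r\times\P^r$.

The same construction applies to pseudoeffective cones.

\begin{thm}\label{thm:cones}
Suppose that $X$ is not a projective space, $r\geq3$, and $\Sigma$ has a nonface with fewer than $r$ elements. Then $X$ carries a toric vector bundle $\F$ of rank $r$ for which the pseudoeffective cone of $\P(\F)$ is not polyhedral. In particular, for $r\geq d$, such a bundle exists if and only if $r\geq3$ and $X\not\cong\P^d$.
\end{thm}

\noindent The earlier result \cite[Theorem~1.4]{GHPS} requires an uncountable field, at least $d+8$ rays, and a cone $\sigma$ such that all rays lie in $\sigma\cup-\sigma$.

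\begin{remark}
The bundles used for (b) are those of \cite{GHPS}, built from the point configurations of Totaro \cite{Tot08}. The bundles used for (a) have Cox rings of the same type as the counterexamples to Hilbert's fourteenth problem of Roberts \cite{Rob} and Kojima and Miyanishi \cite{KoM}. In characteristic zero, the sufficiency of (a) could also be extracted from their work. To treat all fields, and to control cones, we use a curve of self-intersection zero on a blown-up toric surface, no multiple of which moves. Such surfaces are studied in \cite{GK}, and Kurano found such a curve when $p\neq2,3$ \cite{Kur}. Our argument that the obstruction to moving survives Frobenius is modeled on \cite{Tot09}. The converse in Theorem~\ref{thm:main} extends the splitting criterion of Klyachko \cite{Kly} and the results of Kaneyama \cite{Kan} and George and Manon \cite{GM} on bundles of rank $d$ on $\P^d$.
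\end{remark}

\begin{remark}
When $r\geq d$ we have $s=n$, and (b) is the inequality of \cite{GHPS}. In smaller rank, (b) may hold although (a) fails. Choose $s$ rays of the fan of $\P^s$, and perform stellar subdivisions, one after another, at the cones spanned by $r+1$ of them. Then replace each of the remaining Cox variables by $r+1$ variables of the same degree. In the resulting smooth projective fan any $r$ rays span a cone, but no $r+1$ of the chosen rays do.
\end{remark}

The smallest case of the construction is easy to write down.

\begin{example}
Let $p=0$, and let $F$ have basis $x_0,x_1,x_2$. Define three filtrations, each equal to $F$ for $j\leq0$ and to zero beyond the indicated range, by
\begin{align*}
F^1(j)&=\langle x_0,x_1\rangle\ \text{ for }1\leq j\leq59, & F^1(j)&=\langle x_1\rangle\ \text{ for }60\leq j\leq72,\\
F^2(j)&=\langle x_0,x_2\rangle\ \text{ for }1\leq j\leq11, & F^2(j)&=\langle x_2\rangle\ \text{ for }12\leq j\leq72,\\
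F^3(1)&=\langle x_1-x_0,x_2-x_0\rangle.
\end{align*}
On $\P^2$ they define a bundle whose projectivization is not a Mori dream space. On $\P^1\times\P^1$, put the first two on opposite rays, and put $F^3$ and the trivial filtration on the other two. The projectivization is a smooth fourfold of Picard number three whose pseudoeffective cone is not polyhedral.
\end{example}

\section{Preliminaries}\label{sec:prelim}

Let $\rho_1,\dots,\rho_n$ be the rays of $\Sigma$, with primitive generators $e_i$ and invariant divisors $D_i$. We say that a family of subspaces of a vector space $F$ \emph{splits} if they are all coordinate subspaces for one basis. A family of filtrations splits if the subspaces occurring in them do. Any two filtrations split. Since $X$ is smooth, Klyachko's theorem \cite{Kly} identifies toric vector bundles $\F$ having fiber $F$ over the identity with families of decreasing $\Z$-filtrations $F^1,\dots,F^n$ of $F$ such that the filtrations indexed by the rays of any one cone split.

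The filtration $F^i$ gives a valuation $w_i$ on $\Sym F$. On linear forms, $w_i(x)=\max\{j\mid x\in F^i(j)\}$, and $w_i$ is monomial in any basis that splits $F^i$. We use filtrations and their valuations interchangeably. The \emph{valuation of a hyperplane} $F'\subset F$ has value $1$ on $F'\smallsetminus\{0\}$ and $0$ on $F\smallsetminus F'$. It is the multiplicity at the corresponding point of $\P(F)$.

By Klyachko's description of sections, the invariant sections of $\Sym^m\F\otimes\O(-\sum j_iD_i)$ are the $f\in\Sym^mF$ with $w_i(f)\geq j_i$ for all $i$. Each other weight space is the space of invariant sections for a linearly equivalent twist. So the Cox ring of $\P(\F)$ is
\[
\cR(w)=\bigoplus_{m\geq0,\ j\in\Z^n}\{f\in\Sym^mF\mid w_i(f)\geq j_i\text{ for all }i\}\,t_1^{j_1}\cdots t_n^{j_n};
\]
see also \cite{KM,Nod}. If $\dim F\geq3$ and the $w_i$ are the valuations of distinct hyperplanes, this is also the Cox ring of the blowup of $\P(F)$ at the corresponding points. For $c\in\R^n_{\geq0}$, set
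\[
\psi_w(c)=\sup_f\frac{c_1w_1(f)+\dots+c_nw_n(f)}{\deg f},
\]
where $f$ runs over nonzero forms of positive degree. We call this function \emph{piecewise linear} on a cone if it is there the maximum of finitely many linear functions.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $\cR(w)$ is finitely generated, then $\psi_w$ is piecewise linear, and the ring of any subfamily of $w$ is finitely generated.
\item Finite generation is unaffected by repeating a valuation, adjoining the zero valuation, or replacing $w_i$ by $\alpha w_i+\beta\deg$ with $\alpha>0$.
\item The ring $\cR(w)$ is finitely generated if the filtrations split, or if all proper nonzero subspaces occurring in them are lines.
\end{enumerate}
\end{lem}

\begin{proof}
Generators of $\cR(w)$ may be taken to be the $t_i^{-1}$ and elements $f\prod t_i^{w_i(f)}$. So finite generation means that there is a finite set of forms such that every nonzero form $f$ is a linear combination of monomials $g$ in them, with $\deg g=\deg f$ and $w_i(g)\geq w_i(f)$ for all $i$. This gives (1) and (2). For (3), take a splitting basis in the first case. In the second, take any basis together with generators of the lines, and factor the largest powers of these generators out of $f$.
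\end{proof}

\begin{lem}\label{lem:hyperplane}
Suppose $w_n$ is the valuation of a hyperplane $F'$, and let $w'$ consist of the restrictions of $w_1,\dots,w_{n-1}$ to $\Sym F'$.
\begin{enumerate}
\item If $\cR(w)$ is finitely generated, so is $\cR(w')$.
\item If $w_1,\dots,w_{n-1}$ take values in $[0,a]$ on $F\smallsetminus\{0\}$, and $c_n\geq a(c_1+\dots+c_{n-1})$, then $\psi_w(c)=\psi_{w'}(c_1,\dots,c_{n-1})+c_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $\cR(w')$ is the part of $\cR(w)$ with degrees in the sublattice $j_n=m$, which gives (1). In (2), forms in $\Sym F'$ give the inequality $\geq$. Conversely, let $f$ have degree $m$ and $w_n(f)=m-j$. As a polynomial in any variable outside $F'$, it has degree $j$, and its leading coefficient $g\in\Sym^{m-j}F'$ is independent of that variable up to a scalar. Using a basis that splits both $F'$ and $w_i$, we get $w_i(f)\leq w_i(g)+aj$ for $i<n$. Hence
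\[
\sum_{i\leq n}c_iw_i(f)\leq(m-j)(\psi_{w'}+c_n)+aj\sum_{i<n}c_i\leq m(\psi_{w'}+c_n).\qedhere
\]
\end{proof}

\section{Weighted blowups and Cox rings}\label{sec:plane}

Let $\mu=2$ if $p\neq2$, and $\mu=3$ if $p=2$. Let $N=6$ if $p=0$, and $N=\operatorname{lcm}(6,p)$ otherwise. Set
\[
a=\mu N^2,\qquad b_1=\mu N(N-1)-1,\qquad b_2=\mu(N-1)+1.
\]
On $\k[x_0,x_1,x_2]$, let $w_1$ and $w_2$ be the monomial valuations with weights $(b_1,a,0)$ and $(b_2,0,a)$, and let $w_3$ be the multiplicity at $(1:1:1)$. Write $\psi_0$ for the function attached to this triple, and put $c^0=(\frac1{\mu N},\frac1{\mu N},1)$. Our main technical result is the following.

\begin{prop}\label{prop:plane}
For every $\theta\in\R^3$ sufficiently close to $(0,0,1)$, the function $\epsilon\mapsto\psi_0(c^0+\epsilon\theta)$ is not affine on any interval $[0,\epsilon_0]$ with $\epsilon_0>0$.
\end{prop}

Let $Y$ be obtained from $\P^2$ by the two toric weighted blowups given by $w_1$ and $w_2$, and the ordinary blowup of $(1:1:1)$. It is a $\Q$-factorial projective surface of Picard number four, on which numerical and $\Q$-linear equivalence agree. Let $H$ be the pullback of a line. Scale the classes $E_i$ of the exceptional curves so that the strict transform of $\{f=0\}$ has class $(\deg f)H-\sum w_i(f)E_i$. Then $E_i^2=-1/(ab_i)$ for $i=1,2$, and $E_3^2=-1$.

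Let $L_1$, $L_2$, and $C$ be the strict transforms of $\{x_1=0\}$, $\{x_2=0\}$, and $\{x_0^N=x_1^{N-1}x_2\}$. Their classes are $L_i=H-aE_i$ and
\[
C=NH-Nb_1E_1-Nb_2E_2-E_3.
\]
Since $b_1+b_2=\mu(N^2-1)$, we find
\[
C^2=0,\qquad C\cdot L_1=C\cdot L_2=0,\qquad C\cdot E_i=c^0_i.
\]
The main step is to show that there are no nonconstant regular functions near $C$.

Use the torus coordinates $z=x_0/x_1$ and $y=x_0^N/(x_1^{N-1}x_2)$, in which $C$ is given by $y=1$. The character $z^iy^m$ has order $i+Nm$ along $\{x_0=0\}$, and
\[
w_1(z^iy^m)=-\mu Ni-(i+Nm),\qquad w_2(z^iy^m)=\mu Ni-(\mu-1)(i+Nm).
\]
So $C$ meets the toric boundary at two points, $P_1$ at $z=\infty$ and $P_2$ at $z=0$. These are the points where $E_1$ and $E_2$ meet the strict transform of $\{x_0=0\}$. Their local rings $\O_1$ and $\O_2$ are localizations of the algebras spanned by
\begin{align}
z^{-i}y^m,&\qquad \tfrac iN\leq m\leq\tfrac iN+\mu i,\label{eq:one}\\
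z^{i}y^m,&\qquad -\tfrac iN\leq m\leq-\tfrac iN+\tfrac{\mu}{\mu-1}i,\label{eq:two}
\end{align}
respectively. Now set
\[
u=\frac{y-1}{1-z},\qquad v=zu,\qquad \omega=uv^{\mu-1},
\]
so that $z=v/u$ and $y=1+u-v$. Let $(\Lambda,\m)$ be the local ring of the $(u,v)$-plane at the origin, and let $\Lambda_i=\Lambda\cap\O_i$. The \emph{initial form} of a nonzero element of $\Lambda$ is its homogeneous part of lowest degree in $u,v$, and that degree is its \emph{order}. An element of $\Lambda_i\cap(1+\m)$ restricts to $1$ on $C$, so it is a unit of $\O_i$ and of $\Lambda_i$.

\begin{lem}\label{lem:initial}
Suppose $u^\alpha v^\beta$ occurs in the initial form of an element of $\Lambda_i$. Then $\beta\leq(\mu-1)\alpha$ if $i=1$, with equality only if $N\mid\alpha$. Likewise $\beta\geq(\mu-1)\alpha$ if $i=2$, with equality only if $N\mid\beta$.
\end{lem}

\begin{proof}
Let $f\in\Lambda_2$ have initial form $f_j$, of degree $j$. The restriction of $f/(y-1)^j$ to $C$ is $f_j(1,z)/(1-z)^j$. Its order at $z=0$ is the least exponent $\beta_0$ of $v$ in $f_j$. Write $f=g/h$, where $g$ and $h$ are combinations of the monomials \eqref{eq:two} and $h(P_2)\neq0$, and expand $g=\sum z^ig_i(y)$. Since $h(z,1)$ does not vanish at $z=0$, the Laurent polynomial $g_{\beta_0}$ vanishes to order exactly $j$ at $y=1$. Its exponents lie in an interval of length $\mu\beta_0/(\mu-1)$ starting at $-\beta_0/N$. Hence $j\leq\mu\beta_0/(\mu-1)$, with equality only if $N\mid\beta_0$. As $\alpha+\beta=j$ and $\beta\geq\beta_0$, the claim for $\Lambda_2$ follows.

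For $\Lambda_1$, write $v=(y-1)/(z^{-1}-1)$ and $u=z^{-1}v$. The same argument, using \eqref{eq:one}, gives $j\leq\mu\alpha$, with equality only if $N\mid\alpha$.
\end{proof}

\begin{lem}\label{lem:pair}
There are $g_1\in\Lambda_1$ and $g_2\in\Lambda_2$, both with initial form $\omega^N$, such that $g_1/g_2\in1+\gamma\omega+\m^{\mu+1}$ for some $\gamma\in\k^*$.
\end{lem}

\begin{proof}
Say that $\xi\in1+\m$ has \emph{type} $\gamma$ if $\xi\in\xi_1\xi_2(1+\gamma\omega+\m^{\mu+1})$ for some $\xi_i\in\Lambda_i\cap(1+\m)$. Types add under multiplication. By \eqref{eq:two}, both $z$ and $zy$ lie in $\O_2$, so $v\in\Lambda_2$ and $1-v$ has type $0$. Set
\[
U=\frac{yu}{1+u}=\frac{z^{-1}y(y-1)}{z^{-1}y-1},\qquad V=1-y=v-u.
\]
These generate $\m$. Since $z^{-1}y^m\in\O_1$ for $1\leq m\leq\mu$, we have $U^\alpha V^\beta\in\Lambda_1$ whenever $\alpha\geq1$ and $\beta\leq\mu-2$. The only other monomial in $U,V$ that is divisible by $U$ and has degree at most $\mu$ is $UV^{\mu-1}$. It agrees with $\omega$ modulo the preceding monomials and $\m^{\mu+1}$.

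So, for $g\in\Lambda$, the element $1+ug$ has type equal to its coefficient of $UV^{\mu-1}$. Modulo $u$ we have $V=v$ and $u/U=1/(1-v)$, so this is the coefficient of $v^{\mu-1}$ in $g(0,v)/(1-v)$. Thus $1+u$ has type $1$, and $y=(1-v)\bigl(1+\frac u{1-v}\bigr)$ has type $\mu$.

By \eqref{eq:one} and \eqref{eq:two}, the functions
\begin{align*}
h_1&=\frac{z^{-N}y\,(y-1)^{\mu N}}{(z^{-1}y-1)^{\mu N}}=\omega^Ny\,(1+u)^{-\mu N},\\
h_2&=\frac{z^{(\mu-1)N}y^{1-\mu}(y-1)^{\mu N}}{(1-z)^{\mu N}}=\omega^Ny^{1-\mu}
\end{align*}
lie in $\Lambda_1$ and $\Lambda_2$, respectively. Their ratio $y^\mu(1+u)^{-\mu N}$ has type $\gamma=\mu(\mu-N)$, which is nonzero in $\k$ by the choice of $\mu$ and $N$. With the corresponding units $\xi_i$, take $g_1=h_1/\xi_1$ and $g_2=h_2\xi_2$.
\end{proof}

\begin{lem}\label{lem:constant}
A rational function on $Y$ that is regular at every point of $C$ is constant.
\end{lem}

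\begin{proof}
Let $f$ be such a function. The blowup of the origin in the $(u,v)$-plane has charts $(u,z)$ and $(v,z^{-1})$. Near its exceptional curve, and away from $z=0,\infty$, it agrees with $Y$ near $C\smallsetminus\{P_1,P_2\}$. Its local rings at the two remaining points of that curve contain $\O_2$ and $\O_1$. So $f$ is regular along the whole exceptional curve, and therefore $f\in\Lambda_1\cap\Lambda_2$. Subtracting a constant, suppose that $0\neq f\in\m$.

For $l\geq1$, let $q(l)$ be the largest power of $p$ dividing $l$, with $q(l)=1$ if $p=0$. By Lemma~\ref{lem:pair}, the initial form of $g_1^l-g_2^l$ is a nonzero multiple of $\omega^{J(l)}$, where
\[
J(l)=Nl+q(l).
\]
The function $J$ is injective: if $p>0$, then $p\mid N$, so $q(J(l))=q(l)$. Moreover $N\nmid(\mu-1)J(l)$, since $6\mid N$ while $(\mu-1)q(l)$ is $1$ or a prime power. Lemma~\ref{lem:initial} now gives two facts.
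\begin{enumerate}
\item[(i)] No $\omega^{J(l)}$ occurs in the initial form of an element of $\Lambda_1$ or $\Lambda_2$.
\item[(ii)] A common initial form of elements of $\Lambda_1$ and $\Lambda_2$ is a scalar multiple of some $\omega^{Nl}$.
\end{enumerate}

By (ii), the initial form of $f$ is $\gamma_0\omega^{Nl_0}$ with $l_0\geq1$. For a polynomial $\phi\in\k[T]$ with lowest term $\gamma_0T^{l_0}$, let $f_i=f-\phi(g_i)\in\Lambda_i$, and let $j$ be the smaller of the orders of $f_1$ and $f_2$. Since $J$ is injective, the initial form of $f_2-f_1=\phi(g_1)-\phi(g_2)$ is a nonzero multiple of some $\omega^{J(l)}$ with $J(l)\leq J(l_0)$. Thus
\[
\mu Nl_0<j\leq\mu J(l)\leq\mu J(l_0),
\]
and we may choose $\phi$ so that $j$ is maximal. If $j=\mu J(l)$, then $\omega^{J(l)}$ occurs in the initial form of $f_1$ or $f_2$, contrary to (i). Otherwise $f_1$ and $f_2$ have the same initial form, which by (ii) is $\gamma'\omega^{Nl'}$ with $l'>l_0$. Adding $\gamma'T^{l'}$ to $\phi$ then increases $j$, a contradiction.
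\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
A linear relation among the classes of $C$ and of irreducible curves disjoint from $C$ would give a nonconstant rational function whose divisor is supported on these curves. This function or its inverse would contradict Lemma~\ref{lem:constant}. Since $C^\perp$ has dimension three, the only irreducible curves orthogonal to $C$ are therefore $C$, $L_1$, and $L_2$.

A class $D$ with $D\cdot E_i=c_i\geq0$ for all $i$ is nef if and only if $D\cdot H\geq\psi_0(c)$. As $C$ is nef and $C-\epsilon H$ is not, we have $\psi_0(c^0)=N$. Let $D_\theta$ be the class with $D_\theta\cdot C=0$ and $D_\theta\cdot E_i=\theta_i$. For $\theta=(0,0,1)$ it is $H/N-E_3$, so for all nearby $\theta$ it is positive on $L_1$ and $L_2$. It is then not proportional to $C$, and $D_\theta^2<0$ by the Hodge index theorem.

Suppose that $\psi_0(c^0+\epsilon\theta)=N+\epsilon(D_\theta\cdot H+\lambda)$ for all small $\epsilon\geq0$. Then $C+\epsilon(D_\theta+\lambda H)$ is nef, and ceases to be nef if $\lambda$ is decreased. Intersecting with $C$ gives $\lambda\geq0$, and $\lambda\neq0$ because $(C+\epsilon D_\theta)^2<0$. So $G=D_\theta+\frac\lambda2H$ is positive on $C$, $L_1$, and $L_2$.

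For some small $\epsilon_1>0$, the class $C+\epsilon_1G$ has positive square and is big, so it is negative on only finitely many irreducible curves. Each of these meets $C$ positively. Hence $C+\epsilon G$ is nef for all sufficiently small $\epsilon>0$, a contradiction.
\end{proof}

We now raise the rank so that the filtrations become compatible on larger cones.

\begin{cor}\label{cor:lift}
For $3\leq\ell\leq r$, there are filtrations $w_1,\dots,w_\ell$ of $\k^r$, any $\ell-1$ of which split, such that
\[
\psi_w(c)=\psi_0(c_1,c_2,c_3)+c_4+\dots+c_\ell
\]
whenever $c_j\geq a(c_1+\dots+c_{j-1})$ for all $j\geq4$. In particular, $\cR(w)$ is not finitely generated.
\end{cor}

\begin{proof}
Adjoining variables of weight zero does not change $\psi_w$ when all weights are nonnegative, so we may assume $r=\ell$. Let $z_1,\dots,z_\ell$ be a basis. Let $H_i$ be the span of the $z_j$ with $j\neq i$, and let $H_0$ be the hyperplane where the coordinates sum to zero. For $i\geq3$, let $w_i$ be the valuation of $H_i$. For $i=1,2$, let $w_i$ have value $a$ on the nonzero vectors of $H_0\cap H_i$, value $b_i$ on the rest of $H_i$, and value $0$ elsewhere.

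Any $\ell$ of $H_0,\dots,H_\ell$ are the coordinate hyperplanes of a basis, so the family splits when any one $w_i$ is omitted. For $\ell=3$, setting $x_0=z_3$, $x_1=z_3-z_2$, and $x_2=z_3-z_1$ recovers the triple defining $\psi_0$. For $\ell>3$, restriction to $H_\ell$ gives the family for $\ell-1$. The formula follows from Lemma~\ref{lem:hyperplane}. By Proposition~\ref{prop:plane}, $\psi_w$ is not piecewise linear, so Lemma~\ref{lem:basic} gives the last claim.
\end{proof}

\section{Points in linearly general position}

Points of $\P^{r-1}$ are in \emph{linearly general position} if any $r$ or fewer of them are independent. For very general complex points, finite generation of the Cox ring of the blowup was settled by Mukai \cite{Muk} and by Castravet and Tevelev \cite{CT}. We need a statement that covers every linearly general configuration.

\begin{prop}\label{prop:points}
Let $s>r\geq3$.
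\begin{enumerate}
\item If $\frac1r+\frac1{s-r}\leq\frac12$, then the blowup of $\P^{r-1}$ at some $s$ points in linearly general position is not a Mori dream space.
\item Otherwise, every such blowup is a Mori dream space, provided that $p=0$ or $(r,s)\neq(4,7),(5,8)$.
\end{enumerate}
\end{prop}

We first treat two special cases. The proof of the first adapts an argument of \cite[Section~3]{CT}, and is included because that paper works over the complex numbers.

\begin{lem}\label{lem:few}
For $3\leq r\leq s\leq r+2$, the blowup $Y$ of $\P^{r-1}$ at $s$ points in linearly general position is a Mori dream space.
\end{lem}

\begin{proof}
Take $r$ of the points as coordinate points. Linear general position says that the entries and the $2\times2$ minors of the matrix of the remaining points are nonzero. It is therefore preserved by the standard Cremona transformation, which induces an isomorphism of the blowups in codimension one. Let $\mathcal E(Y)$ be the set of prime divisors that become the exceptional divisor over one of the points after a sequence of such transformations. Each is the only effective divisor in its class, and the classes lie in an orbit of the Weyl group of $T_{2,r,s-r}$ \cite{Muk}; see also \cite[Section~2]{Tot08}. This group is finite, so $\mathcal E(Y)$ is finite.

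Let $A$ be the subalgebra of the Cox ring $\cR(Y)$ generated by the sections $x_E$ defining the $E\in\mathcal E(Y)$. By finiteness of integral closure, it suffices to show that $\cR(Y)$ is integral over $A$. We use induction on $s$. For $s=r$ the variety is toric and $A=\cR(Y)$.

For $s>r$, fix a linear degree function that is positive on nonzero effective classes. Let $\nu$ be a valuation of the fraction field of $\cR(Y)$ that is nonnegative on $A$. Choose $E\in\mathcal E(Y)$ minimizing $\kappa=\nu(x_E)/\deg x_E$. Every homogeneous $g\in A[x_E^{-1}]$ then satisfies $\nu(g)\geq\kappa\deg g$. After Cremona transformations, $E$ is the exceptional divisor of a map $Y\to Y'$ to the blowup at $s-1$ of the points. We have $\cR(Y)[x_E^{-1}]=\cR(Y')[x_E^{\pm1}]$. The divisors in $\mathcal E(Y')$ pull back to divisors in $\mathcal E(Y)$, because the last point stays in the torus at each Cremona transformation centered at the others. By induction, each homogeneous $f\in\cR(Y)$ satisfies a homogeneous integral equation over $A[x_E^{-1}]$. So $\nu(f)\geq\kappa\deg f\geq0$, as required.
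\end{proof}

For eight general points of $\P^4$, Mukai related the blowup to the Gale dual del Pezzo surface; see \cite{CCF}. To include special configurations we use the Hilbert square of that surface, which is log Fano by the argument of \cite[Theorem~2.5]{ABCH}.

\begin{lem}\label{lem:eight}
If $p=0$, the blowup $Y$ of $\P^4$ at any eight points in linearly general position is a Mori dream space.
\end{lem}

\begin{proof}
Identify $\P^4$ with the space of lines in $\k^8/G$, in such a way that the points $p_i$ come from the standard basis. Here $G$ consists of the vectors $(\lambda(q_i))_i$, where $\lambda$ is a linear form on $\k^3$ and $q_1,\dots,q_8\in\k^3$ are vectors, any three of which are independent. If the points $q_i\in\P^2$ all lie on a conic, then the $p_i$ lie on a rational normal quartic. Indeed, for $q_i=(1,t_i,t_i^2)$, this curve is $t\mapsto(1/(t-t_i))_i$. The claim is then \cite[Theorem~1.2]{CT}. So assume that no conic contains all the $q_i$, and let $S$ be the blowup of $\P^2$ at these points.

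We first construct a smooth Mori dream space $W$. Recall that $S^{[2]}\to\Sym^2S$ is crepant, and that $S\times S\to\Sym^2S$ is \'etale in codimension one. If no seven $q_i$ lie on a conic, then $-K_S$ is nef and big, and so is $-K_W$ for $W=S^{[2]}$. Otherwise exactly one set of seven lies on a conic. Its strict transform $Q$ has $Q^2=-3$, and $-K_S=Q+\Phi$, where $\Phi$ is the class of lines through the eighth point. So $-K_S-\frac12Q$ is nef and big. Let $\Delta$ be one half of the divisor of subschemes meeting $Q$. Then $(S^{[2]},\Delta)$ is klt, with $-(K+\Delta)$ nef and big. As $\Delta$ has multiplicity one along the smooth surface $Q^{[2]}$, the same holds for the blowup $W$ of $S^{[2]}$ along $Q^{[2]}$, with the strict transform of $\Delta$. In both cases $W$ is a Mori dream space, by \cite[Corollary~1.3.2]{BCHM}.

Finite generation of the Cox ring passes to open subsets. It therefore suffices to find a birational map under which every prime divisor of $Y$ appears on $W$.

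Let $Z\subset\P^4\times\check\P^2$ consist of the pairs $([\tau],[\lambda])$ for which there is a quadratic form $B$, necessarily unique, with
\begin{equation}\label{eq:gale}
B(q_i)=\tau_i\lambda(q_i)\qquad\text{for all }i.
\end{equation}
A nonzero $\lambda$ vanishes at $j\leq2$ of the $q_i$, and the corresponding $\tau\in\k^8$ form a space of dimension $(6-j)+j=6$. So $Z$ is a $\P^2$-bundle over $\check\P^2$. For fixed $\tau$, \eqref{eq:gale} imposes two linear conditions on $\lambda$. Thus $Z\to\P^4$ is surjective with linear fibers, hence birational.

The Hilbert square of $\P^2$ is the $\P^2$-bundle of pairs $([\lambda],[B\bmod\lambda])$. The map $\tau\mapsto B$ identifies it with $Z$ away from the lines $\lambda(q_i)=0$. At the generic point of such a line, it is the elementary transformation centered at $\{\lambda(q_i)=B(q_i)=0\}$. So the divisor of $Z$ over this line is the divisor in $S^{[2]}$ of subschemes meeting the exceptional curve over $q_i$. It follows that every divisor of $Z$, and hence of $\P^4$, appears on $W$.

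It remains to find the exceptional divisor over each point, say $p_8$. We need a divisor of $W$ that maps to $p_8$ and dominates $\P^3$ under the projection from $p_8$. Consider the first seven equations \eqref{eq:gale}, for general $\tau'\in\k^7$.

If $q_1,\dots,q_7$ are not on a conic, these equations impose one condition on $\lambda$, so there is a nonzero solution with $\lambda(q_8)=0$. A given $\lambda$ serves only a six-dimensional space of $\tau'$, so this solution vanishes at no other $q_i$. The divisor $\{\lambda(q_8)=0\}$ of the Hilbert square of $\P^2$ therefore has the required properties.

If they lie on a conic $\{B_0=0\}$, there are two conditions on $\lambda$, and a given $\lambda$ serves a five-dimensional space of $\tau'$. So there is a solution $(\lambda,B)$ with $\lambda$ nonzero at every $q_i$. As $\epsilon\to0$, the image of $(\lambda,B_0+\epsilon B)$ approaches $p_8$ in the direction $\tau'$. In this case the exceptional divisor over $Q^{[2]}$ has the required properties.
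\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:points}]
Any $s$ points in linearly general position in $\P^{r-1}$ arise from $s+1$ such points in $\P^r$ by projection from the last one: take general lifts. By Lemma~\ref{lem:hyperplane}, finite generation for the lifted configuration implies it for the original one.

Over every algebraically closed field, there are linearly general configurations whose blowups are not Mori dream spaces for $(r,s-r)=(3,6)$, $(4,4)$, and $(6,3)$ \cite[Sections~3 and~4]{Tot08}. Every pair in (1) is reached from one of these by lifting and by adding general points. This proves (1).

The pairs in (2) are those with $s\leq r+2$, those with $r=3$ and $s\leq8$, and $(4,7)$ and $(5,8)$. The first are covered by Lemma~\ref{lem:few}. The second give rational surfaces with big anticanonical class, which are Mori dream spaces \cite{TVV}. Lemma~\ref{lem:eight} gives $(5,8)$, and $(4,7)$ follows by lifting.
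\end{proof}

\begin{remark}\label{rem:primes}
Lemma~\ref{lem:eight}, and with it Theorem~\ref{thm:main} without exceptions, holds for all but finitely many $p$. Indeed, consider an integral family of configurations, of finite type and flat over $\Z$. After a dominant base change, spread out generators of the Cox ring of the geometric generic fiber. Include the $t_i^{-1}$, a basis of $F$, and the elements $xt_i$ for a basis of the linear forms $x$ vanishing at $p_i$. After shrinking the base, the geometric fibers of the algebra they generate are normal domains, in which any two $t_i^{-1}$ vanish together in codimension two. Such a fiber agrees with the Cox ring once all but one of the $t_i^{-1}$ are inverted, so by normality it is the Cox ring. Noetherian induction on the scheme of configurations gives the claim.
\end{remark}

\section{Bundles of small rank}

We now describe the filtrations that can occur when (a) fails. The first step is a Helly-type statement in the spirit of \cite{Kly}. The reduction to subspaces and quotients in its proof is familiar from the theory of distributive lattices \cite[Section~1.6]{PP}.

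\begin{lem}\label{lem:helly}
Suppose that subspaces $V_0,\dots,V_l$ of $F$ do not split, but that every proper subfamily does. Then $\dim F\geq l$. If equality holds, each $V_i$ is a line or a hyperplane.
\end{lem}

\begin{proof}
Each $V_i$ is proper and nonzero, and $l\geq2$. The case $l=2$ is immediate. For $l\geq3$, consider the two families induced by $V_1,\dots,V_l$ on $V_0$ and on $F/V_0$. Their proper subfamilies split. If one of the two does not split, induction gives $\dim V_0\geq l-1$ or $\dim F/V_0\geq l-1$. The lemma then follows, since any $V_i$ can play the role of $V_0$.

Suppose then that both split. We claim that
\[
\bigcap_{j\in J}(V_j+V_0)=V_0+\bigcap_{j\in J}V_j\qquad\text{for all }J\subset\{1,\dots,l\}.
\]
For proper $J$ this holds by hypothesis. If $f$ belongs to the left side for the full set, then for $i=1,2,3$ we may choose $f_i\equiv f\pmod{V_0}$ lying in every $V_j$ with $j\neq0,i$. The difference $f_1-f_2=(f_1-f_3)+(f_3-f_2)$ lies in $V_0\cap V_3\cap\dots\cap V_l$ and in $(V_0\cap V_2)+(V_0\cap V_1)$. Since the family on $V_0$ splits, we can write $f_1-f_2=g_1-g_2$, where $g_i$ lies in every $V_j$ with $j\neq i$. Then $f_1-g_1=f_2-g_2$ lies in $V_1\cap\dots\cap V_l$, proving the claim.

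By the claim, a splitting basis of $F/V_0$ can be lifted so that every basis vector in the image of $V_j$ lifts into $V_j$. Together with a splitting basis of $V_0$, the lifts split $V_0,\dots,V_l$, a contradiction.
\end{proof}

\begin{prop}\label{prop:small}
Let $\mathcal V$ be a finite set of proper nonzero subspaces of a space $F$ of dimension $r\geq3$, any $r$ or fewer of which split. Then $\mathcal V$ splits, or consists of lines, or consists of hyperplanes.
\end{prop}

\begin{proof}
Suppose $\mathcal V$ does not split. By Lemma~\ref{lem:helly}, a minimal subset that does not split has exactly $r+1$ members, each a line or a hyperplane. Suppose both kinds occur. Then the lines are independent, and so are the equations of the hyperplanes. Since triples split, each line lies outside at most one hyperplane, and each hyperplane omits at most one line. Generators of the lines and equations of the hyperplanes then extend to dual bases, a contradiction.

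After dualizing if necessary, $\mathcal V$ therefore contains $r+1$ lines, any $r$ of them independent. Suppose $V\in\mathcal V$ has dimension $j\geq2$. It contains at most $j$ of the lines, so we can choose $r-1$ of them of which at most $j-2$ lie in $V$. These lines and $V$ split, so their span meets $V$ in dimension at most $j-2$. This is impossible, because the span is a hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose (a) holds. Since $n\geq3$, there is a nonface with $\ell$ elements, where $3\leq\ell\leq r$. Put the filtrations of Corollary~\ref{cor:lift} on its rays, and the trivial filtration on all others. A cone contains at most $\ell-1$ of these rays, so we obtain a toric vector bundle, and the Cox ring of its projectivization is not finitely generated.

Suppose (b) holds. Choose $s$ rays, no $r+1$ of which span a cone. Put on them the valuations of the hyperplanes given by Proposition~\ref{prop:points}(1), and use the trivial filtration elsewhere. Any $r$ of these hyperplanes split, so we again obtain a bundle as required.

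Finally, suppose both conditions fail, and let $\F$ have rank $r$. Any $r$ of its filtrations split, so Proposition~\ref{prop:small} applies to the set $\mathcal V$ of proper nonzero subspaces occurring in them. By Lemma~\ref{lem:basic}(3), we may assume that $\mathcal V$ consists of hyperplanes and does not split. The corresponding points of $\P(F)$ are then in linearly general position. For each hyperplane choose a ray in whose filtration it occurs. No $r+1$ of these rays span a cone, because $r+1$ distinct hyperplanes never split. So there are at most $s$ points. Outside the stated exceptions, their blowup is a Mori dream space by Proposition~\ref{prop:points}(2), and so is $\P(\F)$ by Lemma~\ref{lem:basic}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
The fan $\Sigma$ consists of the cones over the faces of a simplicial $d$-polytope. If $X\not\cong\P^d$, this polytope has at least $d+2$ vertices. By Radon's theorem, any $d+2$ of them can be divided into two sets whose convex hulls meet. Neither set spans a face, so $\Sigma$ has a nonface with at most $\lfloor d/2\rfloor+1$ elements, and (a) holds. For $\P^d$, condition (a) holds if $r>d$. If $r\leq d$, then (a) fails and $s\leq r+1$, so (b) fails and neither exception occurs.
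\end{proof}

\section{Pseudoeffective cones}

The grading of $\cR(w)$ by $\Z\times\Z^n$ is finer than its grading by the class group of $\P(\F)$, so the pseudoeffective cone detects only part of $\psi_w$. Let
\[
\mathcal N=\Bigl\{c\in\R^n_{\geq0}\ \Big|\ \sum c_ie_i=0\Bigr\}.
\]
This is a pointed rational polyhedral cone of dimension $n-d$, and it contains a vector with positive entries.

\begin{lem}\label{lem:dual}
If the pseudoeffective cone of $\P(\F)$ is polyhedral, then $\psi_w$ is piecewise linear on $\mathcal N$.
\end{lem}

\begin{proof}
The linear functions on the class group are given in degree $(m,j)$ by $c_0m-\sum c_ij_i$, where $\sum c_ie_i=0$. Such a function is nonnegative on all degrees occurring in $\cR(w)$ exactly when $c\in\mathcal N$ and $c_0\geq\psi_w(c)$. So the dual of the pseudoeffective cone is the epigraph of $\psi_w$ on $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
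Let $P$ be a minimal nonface with fewer than $r$ elements, and let $\rho_1,\rho_2\in P$. We claim that, after renumbering the other rays, there is a rational $\bar c\in\mathcal N$ with $\bar c_1,\bar c_2>0$ and $\bar c_3=0$. Each facet of $\mathcal N$ is cut out by a coordinate, and each coordinate vanishes on at most one facet. If $n-d\geq3$, there are at least three facets, and the claim follows. If $n-d=2$, then $X$ is a projectivized split bundle over a projective space \cite{Kle}, and $P$ consists of the rays of the fiber or of the base. In the first case the generators of the rays in $P$ sum to zero, which gives $\bar c$. In the second, $c_1=c_2$ on $\mathcal N$, so one of the two facets gives $\bar c$.

Number the rays of the nonface $P\cup\{\rho_3\}$ as $\rho_1,\dots,\rho_\ell$, where $3\leq\ell\leq r$. Choose a rational $c^+\in\mathcal N$ with small positive entries, and set $c(\epsilon)=\bar c+(1+\epsilon)c^+\in\mathcal N$. For $i\leq3$, let $\lambda_i=c_i^0/c_i(0)$. Then
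\[
\lambda_ic_i(\epsilon)=c_i^0+\epsilon\theta_i,\qquad\text{where }\ \theta_i=\frac{c_i^0\,c_i^+}{\bar c_i+c_i^+}.
\]
Thus $\theta_3=1$, and $\theta$ is as close to $(0,0,1)$ as we wish. Choose rational $\lambda_4,\dots,\lambda_\ell$ in turn, large enough that the numbers $\lambda_ic_i(\epsilon)$ satisfy the inequalities of Corollary~\ref{cor:lift} for $0\leq\epsilon\leq1$. Let $M$ be a common denominator of the $\lambda_i$.

With $w_i$ as in that corollary, put $M\lambda_iw_i$ on $\rho_i$ for $i\leq\ell$, and the trivial filtration on the other rays. This defines a toric vector bundle $\F$ of rank $r$. Along $c(\epsilon)$, its function $\psi$ is the sum of $M\psi_0(c^0+\epsilon\theta)$ and an affine function of $\epsilon$. By Proposition~\ref{prop:plane} and Lemma~\ref{lem:dual}, the pseudoeffective cone of $\P(\F)$ is not polyhedral.

For the last assertion, if $X\not\cong\P^d$ then $\Sigma$ has a nonface of size at most $\lfloor d/2\rfloor+1$, which is less than $\max(3,d)$. Conversely, $\P(\F)$ has Picard number at most two when $X\cong\P^d$, and is a Mori dream space when $r\leq2$. In both cases its pseudoeffective cone is polyhedral.
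\end{proof}

\end{document}
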